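\documentclass[11pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Def}{\mathsf{Def}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[A logarithmic Bogomolov-Tian-Todorov theorem]{A logarithmic Bogomolov-Tian-Todorov theorem for $A_\infty$-algebras}
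\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a smooth and proper $A_\infty$-algebra in characteristic zero whose category of perfect modules has a normal crossing boundary. Suppose that the Serre functor is, up to a shift, a product of rational powers of the twists along the boundary components. We prove that the differential graded Lie algebra of Hochschild cochains of $A$ is homotopy abelian if all exponents lie in $[-1,1]$. For every exponent outside this interval we give an obstructed example. Calabi-Yau algebras satisfy the hypothesis with empty boundary. We also extend Tu's theorem on cyclic deformations to pre-Calabi-Yau algebras.
\end{abstract}

\maketitle

\section{The logarithmic Bogomolov-Tian-Todorov theorem}

Let $X$ be a smooth complex projective variety. If $K_X$ is trivial, the deformations of $X$ are unobstructed, by the theorem of Bogomolov, Tian and Todorov. Katzarkov-Kontsevich-Pantev~\cite[Section 4.3]{KKP} found that a much weaker hypothesis suffices when $X$ is deformed together with a simple normal crossing divisor $D_1+\cdots+D_r$, namely
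\begin{equation}\label{eq:geometric}
K_X+a_1D_1+\cdots+a_rD_r\sim_{\Q}0,\qquad a_s\in[0,1]\cap\Q .
\end{equation}
See also Sano~\cite{San} and Iacono~\cite{Iac}.

The non-commutative theorem for Calabi-Yau categories was announced in~\cite[Section 4.4.1]{KKP}. Iwanari~\cite{Iwa} proved it in the $\Z$-graded case. Tu~\cite{Tu} treated $\Z/2\Z$-graded, finite-dimensional smooth cyclic $A_\infty$-algebras with the Hodge-to-de-Rham degeneration property. He showed that both the deformations and the cyclic deformations are unobstructed, and that the forgetful map between them is smooth. In these theorems the Serre functor is a shift. In this note we replace that hypothesis by a categorical form of~\eqref{eq:geometric}, and we determine exactly which coefficients can be allowed.

We work over a field $\K$ of characteristic zero and use cohomological degrees. Write $\fg_A=C^*(A)[1]$ for the differential graded Lie algebra (DGLA) of Hochschild cochains of $A$. A DGLA $\fg$ is \emph{homotopy abelian} if it is quasi-isomorphic to one with zero bracket. Its deformation functor $\Def_\fg$ is then smooth.

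Let $A$ be smooth and proper, let $\cG$ be its dg category of perfect modules, and let $S$ be the Serre functor of $\cG$. By a functor we mean a dg bimodule, and morphisms of functors are taken in the derived sense. For an admissible subcategory $\cB\subset\cG$, let $P_\cB\to\id$ be the projection onto $\cB$ given by the right adjoint of the inclusion. We call $\cB$ a \emph{boundary component} if $S^2\cB=\cB$. Its \emph{twist}
\[
T=\cone\big(P_\cB\oplus P_{S\cB}\to\id\big)
\]
is an autoequivalence (Lemma~\ref{lem:cycle}). A \emph{normal crossing boundary} is a list of boundary components $\cB^1,\dots,\cB^r$ whose twists satisfy $T_t\cB^s=\cB^s$ for $s\neq t$. We say that $A$ is \emph{log Calabi-Yau with slopes} $\mu_1,\dots,\mu_r\in\Q$ if it has such a boundary and
\begin{equation}\label{eq:logcy}
S^q\cong T_1^{p_1}\cdots T_r^{p_r}[k],\qquad \mu_s=p_s/q,
\end{equation}
for some integers $q\geq1$, $p_s$ and $k$. This is only an isomorphism of bimodules, with no cyclic symmetry or higher coherence required.

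\begin{thm}\label{thm:main}
Let $\mu_1,\dots,\mu_r\in\Q$, with $r\geq 0$.
\begin{itemize}
\item[(A.)] Assume that $|\mu_s|\leq1$ for all $s$. Let $A$ be a $\Z$-graded, smooth and proper $A_\infty$-algebra which is log Calabi-Yau with these slopes. Then $\fg_A$ is homotopy abelian. In particular $\Def_{\fg_A}$ is smooth.
\item[(B.)] Assume that $|\mu_s|>1$ for some $s$. Then there is a $\Z$-graded, smooth and proper $A$, log Calabi-Yau with these slopes, for which $\Def_{\fg_A}$ is not smooth.
\end{itemize}
\end{thm}

\begin{rmk}
For $r=0$ the hypothesis says that $A$ is fractionally Calabi-Yau, and $q=1$ is the case of~\cite{Iwa,Tu}. To compare with~\eqref{eq:geometric}, let $\cG$ be the derived category of the stack obtained from $X$ by taking a square root $\widetilde D_s$ of each $D_s$. The complexes on the gerbe $\widetilde D_s$ of a fixed weight form a boundary component, whose twist is $-\otimes\cO(\widetilde D_s)$; compare~\cite{BD}. The canonical class of the stack is $K_X+\sum\widetilde D_s$. So~\eqref{eq:geometric} becomes~\eqref{eq:logcy} with $\mu_s=1-2a_s$.

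In general, $S^2\cB=\cB$ means that $\cG$ is glued from $\cB$ and $\cB^\perp$ along a spherical functor~\cite{HS}. Then $\fg_A$ governs the simultaneous deformations of this functor, its source and its target. The relation $S\cong T^{-1}[k]$ makes $\cB$ a Calabi-Yau category. It is a form of the non-commutative anticanonical pairs proposed in~\cite[Section 4.4]{KKP}. Note that we impose~\eqref{eq:logcy} on the glued category, and not on its two pieces separately.
\end{rmk}

For an anticanonical boundary there is also a strictly cyclic formulation, in which all three parts of Tu's theorem extend. Let $E$ be a finite-dimensional unital cyclic $A_\infty$-algebra, and let $A\subset E$ be a unital $A_\infty$-subalgebra equal to its own orthogonal. Such a pair is a \emph{pre-Calabi-Yau structure} on $A$, see~\cite{KTV}. Let $\fg_{E,A}\subset\fg_E$ consist of the cochains that map $A^{\otimes n}$ to $A$ for all $n\geq0$. Let $\fg^\lambda_{E,A}\subset\fg_{E,A}$ consist of the cyclic ones.

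\begin{thm}\label{thm:cyclic}
Let $A\subset E$ be a $\Z$-graded or $\Z/2\Z$-graded pair as above. Assume that the mixed complex $C_*(E)/C_*(A)$ has the degeneration property. Then:
\begin{itemize}
\item[(A.)] $\fg_{E,A}$ is homotopy abelian.
\item[(B.)] $\fg^\lambda_{E,A}$ is homotopy abelian.
\item[(C.)] The natural transformation $\Def_{\fg^\lambda_{E,A}}\to\Def_{\fg_{E,A}}$ is smooth.
\end{itemize}
The assumption holds if $A$ and $E$ are $\Z$-graded and smooth.
\end{thm}

Tu's theorem is the case of the diagonal in $E=A\times A$, with opposite pairings on the two factors. Here $C_*(E)/C_*(A)\simeq C_*(A)$, and $\phi\mapsto(\phi,\phi)$ is a quasi-isomorphism from each of his two DGLAs to ours.

\begin{rmk}
We use the $\Z$-grading in Theorem~\ref{thm:main} to apply Mathew's extension~\cite{Mat} of Kaledin's degeneration theorem~\cite{Kal}. In the $\Z/2\Z$-graded case the proof needs, as an additional hypothesis, the degeneration of the mixed complex~\eqref{eq:M} below. We do not remove such hypotheses here.
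\end{rmk}

\begin{rmk}
Tu's proof uses a framed $E_2$-structure. Brav-Rozenblyum~\cite{BR} construct such a structure from a relative Calabi-Yau structure, and this is the closest earlier work on the anticanonical case. We use the Gauss-Manin connection instead. Our Corollary~\ref{cor:criterion} is a version for diagrams of the period map argument of Iacono-Manetti~\cite{IM} and Iwanari~\cite{Iwa}; see also~\cite{TV}. The main work is to produce, from~\eqref{eq:logcy} alone, a diagram to which it applies. For this we imitate the cyclic covers of~\cite{EV,KKP}.
\end{rmk}

\section{Mixed complexes and homotopy abelian DGLAs}

Except in Lemma~\ref{lem:degeneration}, either grading is allowed in this section. A \emph{test algebra} is a graded commutative algebra $R=\Sym(V^*)/\fm^n$, where $V$ is a finite-dimensional graded vector space and $\fm$ is the augmentation ideal. For a Maurer-Cartan element $\xi\in\fg\otimes\fm$, put $\fg_\xi=(\fg\otimes R,\delta_\xi)$ with $\delta_\xi=\delta+[\xi,-]$. The first lemma is a graded form of the $T^1$-lifting principle of Ran and Kawamata~\cite{Ran,Kaw}.

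\begin{lem}\label{lem:lifting}
If $H(\fg_\xi)\to H(\fg)$ is surjective for every test algebra and every $\xi$, then $\fg$ is homotopy abelian.
\end{lem}

\begin{proof}
Choose a minimal $L_\infty$-structure on $H=H(\fg)$ and an $L_\infty$-quasi-isomorphism $f:H\to\fg$. Suppose that $l_n$ is the first non-zero bracket, so $n\geq2$. Take a finite-dimensional graded subspace $V\subset H[1]$ and $R=\Sym(V^*)/\fm^n$. The tautological element $t\in H\otimes\fm$ is Maurer-Cartan. With $\xi=f_*t$, the twist of $f$ is a quasi-isomorphism
\[
\Big(H\otimes R,\ \tfrac1{(n-1)!}\,l_n(t,\dots,t,-)\Big)\to\fg_\xi .
\]
By hypothesis each $h\in H$ lifts to a cycle on the left. The differential vanishes on $H\otimes\fm$, so $l_n(t,\dots,t,h)=0$. As $V$ is arbitrary, polarization gives $l_n=0$, a contradiction.
\end{proof}

We shall use diagrams indexed by finite posets of the form
\[
\Pi=\prod_{s\in J}\big(I_s\sqcup\{*\}\big),
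\]
where $*$ is the maximum of each factor and the elements of $I_s$ are incomparable. The \emph{total object} $\Tot$ of a $\Pi$-diagram is obtained by replacing $(N_i\to N_*)_{i\in I_s}$ with $\cone(\bigoplus_iN_i\to N_*)$ in each coordinate in turn.

Let $\cY$ be a strictly unital $A_\infty$-category, and let $(\cY_\alpha)_{\alpha\in\Pi}$ be an increasing family of unital $A_\infty$-subcategories. Suppose that a DGLA $\fg$ maps to the DGLA of normalized Hochschild cochains of $\cY$, and that the cochains in its image preserve every $\cY_\alpha$. The last condition is automatic for full subcategories. The normalized Hochschild chains give a mixed complex
\[
(M,b,B)=\Tot_\alpha C_*(\cY_\alpha),
\]
on which $\fg$ acts by Lie derivatives $L_\phi$. It has the \emph{degeneration property} if every class in $H(M)=H(M,b)$ lifts to a cycle of $(M[[u]],b+uB)$.

A Maurer-Cartan element $\xi$ deforms all the $\cY_\alpha$, possibly with curvature. It gives the mixed complex $M_\xi=(M\otimes R,b_\xi,B)$ with $b_\xi=b+L_\xi$. Getzler's Cartan homotopy formula~\cite{Get} (see~\cite{She} for categories) provides $R[[u]]$-linear operators $I_\phi$ on $M_\xi[[u]]$, depending $R$-linearly on $\phi\in\fg_\xi$, such that
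\begin{equation}\label{eq:cartan}
[b_\xi+uB,I_\phi]\pm I_{\delta_\xi\phi}=\pm\,uL_\phi .
\end{equation}
Modulo $u$, the operator $I_\phi$ is the cap product with $\phi$. These operators are defined by inserting $\phi$, the structure maps and units into a chain. Hence they commute with the inclusions among the $C_*(\cY_\alpha)$ and act on the total complex. The signs in~\eqref{eq:cartan} will play no role.

\begin{lem}\label{lem:flat}
If $M$ has the degeneration property, then $(M_\xi[[u]],b_\xi+uB)$ is $R[[u]]$-linearly homotopy equivalent to $(H(M)\otimes R)[[u]]$ with zero differential.
\end{lem}

\begin{proof}
Contract $(M,b)$ onto $H(M)$ and perturb by $L_\xi+uB$. This gives a homotopy equivalence with $((H(M)\otimes R)[[u]],d')$ for some differential $d'$. Degeneration says that $d'=0$ modulo $\fm$.

Let $\epsilon$ be the derivation of $R$ that acts by $i$ on $\Sym^i$. Then $\delta_\xi(\epsilon\xi)=0$ and $[\epsilon,b_\xi]=L_{\epsilon\xi}$. By~\eqref{eq:cartan}, for a suitable sign the operator $\nabla=\epsilon\pm u^{-1}I_{\epsilon\xi}$ commutes with the differential of $M_\xi((u))$. It preserves the finite $\fm$-adic filtration and acts by $i$ on the $i$-th graded piece. So $\ker\nabla$ is a subcomplex which maps isomorphically onto $M((u))$.

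It follows that the cycles of $((H(M)\otimes R)((u)),d')$ surject onto $H(M)((u))$. They form an $R$-submodule and $\fm$ is nilpotent, so every element is a cycle.
\end{proof}

\begin{cor}\label{cor:criterion}
Assume that $M$ has the degeneration property and that the cap product map $H(\fg)\to\End H(M)$ is injective. Then $\fg$ is homotopy abelian.
\end{cor}

\begin{proof}
Perturbation gives a homotopy equivalence $\fg_\xi\simeq(H(\fg)\otimes R,d'')$. By~\eqref{eq:cartan} and Lemma~\ref{lem:flat} at $u=0$, the cap product induces an $R$-linear chain map from this complex to a shift of $\End H(M)\otimes R$ with zero differential. This map of free modules is injective modulo $\fm$, hence injective. Thus $d''=0$, and Lemma~\ref{lem:lifting} applies.
\end{proof}

\begin{lem}\label{lem:degeneration}
If each $\cY_\alpha$ is $\Z$-graded and Morita equivalent to a smooth and proper dg algebra, then $M$ has the degeneration property.
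\end{lem}

\begin{proof}
We use the formality criterion stated in the introduction of~\cite{Mat}. Let $K_0\subset\K$ be a finitely generated subring, and let $N$ be a dualizable $\mathrm{THH}(K_0)$-module in cyclotomic spectra. The criterion says that the circle action on $N\otimes_{\mathrm{THH}(K_0)}\K$ is trivial.

By To\"en~\cite{Toe2}, each $\cY_\alpha$ has a smooth and proper model over some $K_0$. Functors between such categories are perfect bimodules, and the formation of perfect modules commutes with filtered colimits. Since the nerve of $\Pi$ is finite, the whole diagram descends after enlarging $K_0$. Let $N$ be the total object of $\mathrm{THH}$ of the descended diagram. Each term is dualizable~\cite[Section 2]{Mat}, hence so is $N$. Its base change to $\K$ is $M$ with its circle action.
\end{proof}

\section{Cycles of subcategories and their roots}

From now on $\cG$ is the category of perfect modules over a smooth and proper algebra. The components of a semiorthogonal decomposition of $\cG$ are admissible, smooth and proper. Conversely, a proper category with a semiorthogonal decomposition into smooth and proper components is smooth~\cite{LS,Orl}. We write $\id\to Q_\cB$ for the projection onto $\cB$ given by the left adjoint of the inclusion, and $\Hom$ for complexes of morphisms.

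Two formal facts will give all the vanishing we need. First, if $\rho$ is left adjoint to $\rho'$, then
\begin{equation}\label{eq:adjunction}
\Hom(F\rho',G)\simeq\Hom(F,G\rho).
\end{equation}
Second, $\Hom(F,G)=0$ if $\Hom(Fx,Gy)=0$ for all $x$ and $y$.

A \emph{cycle of length} $m\geq2$ is a family of admissible subcategories $(\cB_i)_{i\in\Z/m}$ such that
\[
S\cB_i=\cB_{i+1},\qquad \Hom(\cB_i,\cB_l)=0\ \text{ for } l\neq i,i+1 .
\]
This generalizes the exceptional cycles of~\cite{BPP}. By Serre duality, the first condition is equivalent to $\cB_i^\perp={}^\perp\cB_{i+1}$. Put $P_i=P_{\cB_i}$ and $Q_i=Q_{\cB_i}$. The \emph{twist} of the cycle is $T=\cone(\bigoplus_iP_i\to\id)$. A boundary component is the same thing as a cycle of length two.

\begin{lem}\label{lem:cycle}
Let $(\cB_i)$ be a cycle of length $m$ with twist $T$.
\begin{itemize}
\item[(a)] $T$ is an autoequivalence, $T^{-1}=\cone(\id\to\bigoplus_iQ_i)[-1]$, and $T\cB_i=\cB_{i-1}$.
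\item[(b)] If $m=2$, then $(\cB_i^\perp)$ is a cycle with twist $T^{-1}[1]$.
\item[(c)] Let $\Phi$ be an autoequivalence with $\Phi\cB_i=\cB_{i-c}$ for all $i$, where $0\leq c\leq m-3$. Then $\Hom(\id,\Phi)\to\Hom(\id,\Phi T)$ is a quasi-isomorphism.
\end{itemize}
\end{lem}

\begin{proof}
(a) The sum functor $F:\prod_i\cB_i\to\cG$ has right adjoint $F^R=(P_i)$ and left adjoint $F^L=(Q_i)$. Put $C=\cone(\id\to F^RF)$. By Anno-Logvinenko~\cite{AL}, the twist $\cone(FF^R\to\id)$ is an equivalence provided that $C$ is an equivalence and the natural map $F^R\to CF^L$ is an isomorphism.

On $\cB_i$ the functor $C$ is $P_{i-1}:\cB_i\to\cB_{i-1}$. It is an equivalence, because both categories map isomorphically to the quotient of $\cG$ by $\cB_{i-1}^\perp={}^\perp\cB_i$. The map $P_{i-1}\to P_{i-1}Q_i$ is an isomorphism, because the cone of $\id\to Q_i$ takes values in that same subcategory. So $T$ is an equivalence. Its inverse is its left adjoint, which is the stated cone. For $x\in\cB_i$ we have $Tx=P_{i-1}x[1]$, which gives the last claim.

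(b) The Serre functor exchanges $\cB_0^\perp$ and $\cB_1^\perp$, and $Q_{i+1}=\cone(P_{\cB_i^\perp}\to\id)$. Dividing $\id\oplus\id$ by the diagonal, we obtain
\[
T^{-1}[1]=\cone(\id\to Q_0\oplus Q_1)\cong\cone(P_{\cB_0^\perp}\oplus P_{\cB_1^\perp}\to\id).
\]

(c) We must show that $\Hom(\id,\Phi P_i)=0$. Write $P_i=\iota\rho$, where $\iota$ is the inclusion of $\cB_i$. The right adjoint $\rho'$ of $\rho$ takes values in $\cB_i^{\perp\perp}=\cB_{i+1}$. By~\eqref{eq:adjunction} our complex is $\Hom(\rho',\Phi\iota)$. It vanishes because $\Hom(\cB_{i+1},\cB_{i-c})=0$.
\end{proof}

\begin{lem}\label{lem:transverse}
Let $(\cB_i)$ and $(\cC_l)$ be cycles with twists $T$ and $U$, and assume that $T\cC_l=\cC_l$ for all $l$. Then $P_i\cC_l\subset\cC_l$ and $U\cB_i=\cB_i$ for all $i$ and $l$, and $TU\cong UT$.
\end{lem}

\begin{proof}
The functor $T$ preserves $\cC_l$ and its two orthogonals. Hence $\bigoplus_iP_i$ maps each of these thick subcategories to itself, and so does each summand $P_i$. Apply $P_i$ to the triangles which define $P_{\cC_l}x$ and $Q_{\cC_l}x$ for $x\in\cB_i$. Their uniqueness shows that both objects lie in $\cB_i$. Thus $U^{\pm1}\cB_i\subset\cB_i$. Finally, $TUT^{-1}$ is the twist of the cycle $(T\cC_l)=(\cC_l)$.
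\end{proof}

The hypothesis of the lemma is therefore symmetric, and we call such cycles \emph{transverse}.

We next extract a root of a twist. Fix a cycle $(\cB_0,\cB_1)$ of length two with twist $T$, and an integer $n\geq2$. Let $\cG'$ be the category of diagrams
\[
X=\big(y^0_1\to\cdots\to y^0_{n-1}\to x\leftarrow y^1_{n-1}\leftarrow\cdots\leftarrow y^1_1\big),\qquad x\in\cG,\quad y^i_k\in\cB_i ,
\]
with derived morphisms of diagrams. This is an instance of the relative Waldhausen construction, studied for spherical functors in~\cite{DKSS}. The category $\cG'$ is proper, and the diagrams supported at single vertices give a semiorthogonal decomposition of it. So it is smooth. Let $S'$ be its Serre functor. Let $j:\cG\to\cG'$ be the fully faithful functor which takes all $y^i_k$ to be zero. Its right adjoint is $\pi X=x$.

\begin{lem}\label{lem:root}
The category $\cG'$ has a cycle $(\cB'_l)$ of length $2n$, with twist $T'$, such that:
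\begin{itemize}
\item[(a)] $\pi T'^{\,c}j\cong\id$ for $0\leq c<n$, and $T'^{\,n}j\cong jT$, and $S'T'j\cong jST$.
\item[(b)] The objects $T'^{\,c}jx$ generate $\cG'$ as a thick subcategory.
\item[(c)] Restriction $\fg_{\cG'}\to\fg_{\cG}$ is a quasi-isomorphism of DGLAs.
\item[(d)] If an autoequivalence $\Phi$ preserves each $\cB'_l$ and $\Phi j\cong j$, then $\Phi\cong\id$.
\end{itemize}
\end{lem}

\begin{proof}
Put $y^i_0=0$ and $y^i_n=P_ix$, and define
\[
g^i_kX=\cone(y^i_{k-1}\to y^i_k)\in\cB_i,\qquad 1\leq k\leq n .
\]
For $z\in\cB_i$ and $1\leq k<n$, let $e^i_kz$ be the diagram whose only non-zero entry is $y^i_k=z$. Let $e^i_0z$ be the diagram with $y^i_1=\cdots=y^i_{n-1}=x=z$, joined by identities, and with zero on the other arm. For $1\leq k<n$ and $z'\in\cB_{i+1}$ we have
\begin{align*}
\Hom(e^i_0z,X)&=\Hom(z,g^i_1X), & \Hom(e^i_kz,X)&=\Hom(z,g^i_{k+1}X[-1]),\\
\Hom(X,e^i_kz)&=\Hom(g^i_kX,z), & \Hom(X,e^{i+1}_0z')&=\Hom(g^i_nX,z').
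\end{align*}
For the last formula, note that the left side is the fibre of $\Hom(x,z')\to\Hom(y^i_{n-1},z')$, and that $\Hom(x,z')=\Hom(P_ix,z')$ since $\cB_i^\perp={}^\perp\cB_{i+1}$.

By the first row, each $e^i_k$ with $0\leq k<n$ is fully faithful with admissible image. Call this image $\cB'_{in+k}$. As $\cB_i\cap{}^\perp\cB_{i+1}=0$, the formulas give
\begin{equation}\label{eq:kernels}
(\cB'_{in+k-1})^\perp=\ker g^i_k={}^\perp\cB'_{in+k},\qquad 1\leq k\leq n .
\end{equation}
Moreover $g^i_k$ vanishes on $\cB'_l$ unless $l$ is $in+k-1$ or $in+k$ modulo $2n$. So $(\cB'_l)$ is a cycle.

(a) Since $\pi e^i_k=0$ for $k\geq1$, we have a natural isomorphism
\begin{equation}\label{eq:centre}
\pi T'X\cong\cone(y^0_1\oplus y^1_1\to x).
\end{equation}
The image of $j$ is defined by the vanishing of all $g^i_k$ with $k\neq n$. By~\eqref{eq:kernels} and Lemma~\ref{lem:cycle}(a), we get $g^i_kT'^{\,c}j=0$ unless $k\equiv-c\pmod n$. For $0\leq c\leq n-2$, the entries $y^i_1$ of $T'^{\,c}jx$ therefore vanish, and~\eqref{eq:centre} gives $\pi T'^{\,c+1}j\cong\pi T'^{\,c}j$. This proves the first formula. For $c=n-1$ the maps $y^i_1\to P_ix$ are isomorphisms, so $\pi T'^{\,n}j\cong T$. Since $T'^{\,n}$ preserves the image of $j$, the second formula follows.

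The functor $S'T'^{\,1-n}$ shifts the indices of the cycle by $n$, so it also preserves the image of $j$. Write $S'T'^{\,1-n}j\cong j\lambda$. Then $S\cong\pi S'j\cong\pi T'^{\,n-1}j\lambda\cong\lambda$, and hence $S'T'j\cong T'^{\,n}jS\cong jST$.

(b) For $0\leq c\leq n-2$, the cone of $T'^{\,c}jx\to T'^{\,c+1}jx$ is $\bigoplus_ie^i_{n-1-c}P_ix$. The summands of these objects, together with $j\cG$, include all diagrams supported at one vertex.

(c), (d) Let $\Phi$ be any autoequivalence preserving each $\cB'_l$. We claim that the restriction map
\[
\Hom(\id,\Phi)\to\Hom(j\pi,\Phi)\simeq\Hom(j,\Phi j)
\]
is a quasi-isomorphism. The cone of $j\pi\to\id$ is an iterated extension of the functors $X\mapsto e^i_ky^i_k$, and hence of the functors $e^i_kg^i_h$ with $1\leq h\leq k<n$. The left adjoint of $g^i_h$ is a shift of $e^i_{h-1}$. By~\eqref{eq:adjunction}, $\Hom(e^i_kg^i_h,\Phi)$ is a shift of $\Hom(e^i_k,\Phi e^i_{h-1})$. This is zero, because $h-1-k$ lies between $1-n$ and $-1$ and so is neither $0$ nor $1$ modulo $2n$. The claim follows, and $\Phi=\id$ gives (c).

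For (d), apply the claim to $\Phi$ and $\Phi^{-1}$. The isomorphism $j\cong\Phi j$ and its inverse extend to maps $\id\to\Phi$ and $\Phi\to\id$. Both composites restrict to identities on $j\cG$, so they are identities by (c).
\end{proof}

\begin{lem}\label{lem:extension}
Every cycle in $\cG$ transverse to $(\cB_i)$, with twist $U$, induces a cycle in $\cG'$ of the same length. The induced cycle is transverse to $(\cB'_l)$, and its twist satisfies $U'j\cong jU$. Transverse cycles induce transverse cycles.
\end{lem}

\begin{proof}
For a thick subcategory $\cC\subset\cG$ with $T\cC=\cC$, let $\cC'$ be the thick subcategory generated by the $T'^{\,c}j\cC$ with $c\in\Z$. By Lemma~\ref{lem:root}(a), we have $S'\cC'=(S\cC)'$ and
\[
\Hom(T'^{\,c}jx,T'^{\,c'}jy)\simeq\Hom\big(x,T^{\lfloor(c'-c)/n\rfloor}y\big).
\]
So $\cC\mapsto\cC'$ preserves semiorthogonality. If $\cC$ is admissible, then $\cC'$ and $(\cC^\perp)'$ generate $\cG'$ by Lemma~\ref{lem:root}(b), and thus form a semiorthogonal decomposition. Hence $\cC'$ is admissible, and $P_{\cC'}j\cong jP_\cC$ compatibly with the counits.

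It follows that a cycle $(\cC_l)$ as in the statement gives a cycle $(\cC'_l)$ with $U'j\cong jU$. Its members are preserved by $T'$, so $U'$ commutes with $T'$. Therefore $U'\cE'=(U\cE)'$ for every $T$-invariant thick subcategory $\cE$, which proves the last assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We first treat long cycles and integral exponents. Write $\tr\Phi$ for the Hochschild chain complex of $\cG$ with coefficients in a functor $\Phi$. Since $\cG$ is smooth and proper, there are quasi-isomorphisms, natural in $\Phi$,
\begin{equation}\label{eq:trace}
\tr\Phi\simeq\Hom(\id,S\Phi),\qquad(\tr\Phi)^*\simeq\Hom(\Phi,S).
\end{equation}
A class $\phi\in HH^*(\cG)$ gives two endomorphisms $\phi\Phi$ and $\Phi\phi$ of $\Phi$. By the cyclic invariance of the trace they induce the same map on $H(\tr\Phi)$, namely the cap product.

\begin{lem}\label{lem:integral}
Let $\cG$ have finitely many pairwise transverse cycles $(\cB^s_i)$ of length $m\geq3$, with twists $T_s$. Assume that
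\[
\gamma=S^{-1}\prod_sT_s^{\,c_s-1}[d]
\]
has finite order up to isomorphism, for some integers $d$ and $0\leq c_s\leq m-1$. Then $\fg_\cG$ is homotopy abelian.
\end{lem}

\begin{proof}
\emph{Step 1: $\gamma$ acts trivially on $HH^*(\cG)$.} An autoequivalence $\Phi$ sends $\phi$ to the class $\phi'$ with $\phi'\Phi=\Phi\phi$. Shifts act trivially. The second formula in~\eqref{eq:trace}, with $\Phi=S$, shows that $\phi S=S\phi$. So $S$ acts trivially. For $\Phi=T_s$, let $\eta:\id\to T_s$ be the canonical map. The interchange law gives
\[
\eta\circ\phi'=(\phi'T_s)\circ\eta=(T_s\phi)\circ\eta=\eta\circ\phi .
\]
Lemma~\ref{lem:cycle}(c) with $c=0$ now gives $\phi'=\phi$.

\emph{Step 2: a strict action.} Let $\gamma^N\cong\id$. The space of autoequivalences of $\cG$ has $\pi_1=HH^0(\cG)^\times$ and $\pi_i=HH^{1-i}(\cG)$ for $i\geq2$, by~\cite{Toe1}. So the first obstruction to a coherent action of $\Z/N$ lies in $H^3(\Z/N,\pi_1)$. By periodicity it has the form $\theta\cup\beta$, where $\theta\in H^1(\Z/N,\pi_1)$ and $\beta$ generates $H^2(\Z/N,\Z)$. The inflation of $\beta$ to $\Gamma=\Z/N^2$ is divisible by $N$, and $N\theta=0$. So the obstruction vanishes for $\Gamma$. The higher obstructions lie in the cohomology of $\Gamma$ with coefficients in $\Q$-vector spaces, and vanish as well.

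By rectification~\cite[Proposition 1.3.4.25]{Lur}, we may replace $\cG$ by a quasi-equivalent small dg category on which $\Gamma$ acts strictly, with a generator acting as $\gamma$. Let $\fg$ be the DGLA of invariant normalized cochains. By Step~1, the inclusion $\fg\subset\fg_\cG$ is a quasi-isomorphism.

\emph{Step 3: the mixed complex.} Let $\cY=\cG\rtimes\Gamma$. It has the objects of $\cG$ and the morphisms $\bigoplus_{g\in\Gamma}\cG(x,gy)$. An invariant cochain extends to $\cY$ by the rule
\[
\phi(a_1g_1,\dots,a_kg_k)=\phi\big(a_1,\,g_1(a_2),\,\dots,\,g_1\cdots g_{k-1}(a_k)\big)\,g_1\cdots g_k .
\]
This defines a map of DGLAs $\fg\to\fg_\cY$.

Put $J=\{s:c_s=0\}$ and $\Pi=\prod_{s\in J}(\Z/m\sqcup\{*\})$. With the convention $\cB^s_*=\cG$, let $\cC_\alpha=\bigcap_{s\in J}\cB^s_{\alpha_s}$ for $\alpha\in\Pi$. By Lemma~\ref{lem:transverse}, the composite $\prod_{s\in J}P_{\cB^s_{\alpha_s}}$ takes values in $\cC_\alpha$. The cone of its map to $\id$ takes values in $\cC_\alpha^\perp$. So $\cC_\alpha$ is admissible, and this composite is $P_{\cC_\alpha}$.

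For $s\in J$, each $\cB^s_i$ is preserved by $ST_s$ and by the $T_t$ with $t\neq s$, hence by $\gamma$. We obtain full subcategories $\cC_\alpha\rtimes\Gamma\subset\cY$. They are proper. They are also smooth, since $|\Gamma|$ is invertible and so the diagonal bimodule is a summand of the one induced from the diagonal of $\cC_\alpha$. By Lemma~\ref{lem:degeneration}, the mixed complex
\begin{equation}\label{eq:M}
M=\Tot_\alpha C_*(\cC_\alpha\rtimes\Gamma)
\end{equation}
has the degeneration property. By Corollary~\ref{cor:criterion}, it is enough to find a free $HH^*(\cG)$-submodule of rank one in $H(M)$.

\emph{Step 4: the twisted sector.} Let $M_\gamma=\Tot_\alpha C_*(\cC_\alpha,\gamma)$. The inclusion $M_\gamma\to M$ commutes with cap products. Moving all group elements to the coefficient, and keeping the terms whose product is $\gamma$, gives a chain map $M\to(M_\gamma)_\Gamma$. The composite of these two maps is the projection to coinvariants. The twisted Connes operator is a homotopy between $1$ and the action of a generator of $\Gamma$ on $C_*(\cC_\alpha,\gamma)$, see~\cite{GJ}, and it is natural in $\alpha$. So $\Gamma$ acts trivially on $H(M_\gamma)$, and $H(M_\gamma)\to H(M)$ is injective.

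Let $W_\alpha$ be the two-sided bar complex computing $\cG\otimes^L_{\cC_\alpha}\cG$. It is an h-projective bimodule representing $P_{\cC_\alpha}$. For $\alpha\leq\alpha'$, the space of maps $P_{\cC_\alpha}\to P_{\cC_{\alpha'}}$ over $\id$ is contractible. So the diagram $(W_\alpha)$ is equivalent to the diagram of composites from Step~3. As composition is exact, we get
\[
W:=\Tot_\alpha W_\alpha\simeq\prod_{s\in J}T_s,\qquad M_\gamma=\gamma\otimes_{\cG^e}W\simeq\tr\Big(\gamma\prod_{s\in J}T_s\Big).
\]
This identification respects cap products. Indeed, let $W_\cG$ be the bar resolution of the diagonal. The cap product with $\phi$ on $M_\gamma$ is induced by deconcatenation $W\to W_\cG\otimes_\cG W$ followed by $\phi\otimes1$, and deconcatenation is a section of the augmentation quasi-isomorphism.

By~\eqref{eq:trace}, $H(M_\gamma)$ is therefore isomorphic as a module to the cohomology of
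\[
\Hom\Big(\id,\prod_{s\notin J}T_s^{\,c_s-1}\Big)[d].
\]
Here $0\leq c_s-1\leq m-2$, and each twist preserves the members of the other cycles. Adding one factor at a time and using Lemma~\ref{lem:cycle}(c), we see that this module is free of rank one.
\end{proof}

\begin{proof}[Proof of (A.)]
By Morita invariance we may replace $\fg_A$ by $\fg_\cG$. We make three normalizations in~\eqref{eq:logcy}.
\begin{itemize}
\item If $\mu_s=1$, replace $\cB^s$ by its right orthogonal. By Lemma~\ref{lem:cycle}(b), we still have a normal crossing boundary, and $\mu_s$ becomes $-1$.
\item Square~\eqref{eq:logcy}, so that $q$, $k$ and all $p_s$ are even.
\item Add the boundary component $\cB^0=\cG$. Its twist is $T_0=\cone(\id\oplus\id\to\id)=[1]$. Write $k=qd+p_0$ with $0\leq p_0<q$.
\end{itemize}
Put $\Lambda=S\prod_{s=0}^rT_s$ and $c_s=p_s+q$. All these functors commute, so
\begin{equation}\label{eq:normalized}
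\Lambda^q\cong\prod_{s=0}^rT_s^{\,c_s}[qd],\qquad c_s\text{ even},\quad 0\leq c_s\leq 2q-2 .
\end{equation}

Apply Lemma~\ref{lem:root} with $n=q$ to the component $\cB^s$, and carry the other cycles to $\cG'$ by Lemma~\ref{lem:extension}. Define $\Lambda'$ on $\cG'$ by the same formula as $\Lambda$. Then
\[
\Lambda'j\cong j\Lambda,\qquad (T'_s)^qj\cong jT_s,\qquad T'_tj\cong jT_t\quad(t\neq s).
\]
Each member of the new cycle is preserved by $\Lambda'$ and by $T'_t$ for $t\neq s$. It is also preserved by $(T'_s)^{qc_s}$, since $2q$ divides $qc_s$. By Lemma~\ref{lem:root}(d), the isomorphism~\eqref{eq:normalized} holds on $\cG'$ with the exponent $c_s$ replaced by $qc_s$. By Lemma~\ref{lem:root}(c), the DGLA is unchanged up to quasi-isomorphism.

Do this for $s=0,\dots,r$ in turn. We arrive at a category with pairwise transverse cycles of length $m=2q\geq4$, on which $\Lambda^q\cong\prod_sT_s^{\,qc_s}[qd]$. This says that
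\[
\gamma=\Lambda^{-1}\prod_sT_s^{\,c_s}[d]=S^{-1}\prod_sT_s^{\,c_s-1}[d]
\]
satisfies $\gamma^q\cong\id$. Lemma~\ref{lem:integral} completes the proof.
\end{proof}

\begin{proof}[Proof of (B.)]
The zero subcategory is a boundary component with twist $\id$, so we may take $r=1$. By Lemma~\ref{lem:cycle}(b) we may assume $\mu<-1$. Write $\mu=-1-N/w$ with integers $N\geq2$ and $w\geq1$.

Consider the weighted projective stack $\mathbb P(1,\dots,1,w)$ with coordinates $x_1,\dots,x_N,z$. Let $\cX$ be its quotient stack by the involution $z\mapsto-z$, and let $\chi$ be the sign character. The divisor $\iota:D=\{z=0\}\hookrightarrow\cX$ is $\mathbb P^{N-1}\times B(\Z/2)$, and
\[
\cO(D)=\cO(w)\otimes\chi,\qquad K_\cX=\cO(-N-w)\otimes\chi .
\]
The involution acts on the normal bundle by $\chi$, so $\iota_*$ is fully faithful on each of the two factors $D^b(\mathbb P^{N-1})\otimes\chi^i$ of $D^b(D)$. The Serre functor exchanges their images. We have $P_0\oplus P_1=\iota_*\iota^!$, hence $T=-\otimes\cO(D)$. Thus $S^{2w}$ is a shift of $T^{-2(N+w)}$, and the slope is $\mu$. The same holds for $\cX\times Z$, where $Z$ is an elliptic curve. Let $A$ be the endomorphism algebra of a generator of $D^b(\cX\times Z)$.

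The sum of the line bundles $\cO(l)\otimes\chi^i$ with $0\leq l<N+w$ and $i=0,1$ is a tilting bundle on $\cX$. The Lie algebra $\mathfrak{sl}_N$ acts on its endomorphism algebra by derivations which kill the idempotents of the summands. It acts faithfully on $\Hom(\cO,\cO(1))=\K^N$. An inner derivation which kills these idempotents acts on this space by a scalar. So $\mathfrak{sl}_N$ is a Lie subalgebra of $HH^1(\cX)$.

Choose $v_1,v_2\in\mathfrak{sl}_N$ with $[v_1,v_2]\neq0$. The algebra $HH^*(Z)$ is exterior on two classes $\zeta_1,\zeta_2$ of degree one, and its bracket is zero. In $HH^*(A)=HH^*(\cX)\otimes HH^*(Z)$, consider the degree two class $\xi=v_1\zeta_1+v_2\zeta_2$. The Poisson identity gives
\[
[\xi,\xi]=\pm2\,[v_1,v_2]\,\zeta_1\zeta_2\neq0 .
\]
So the first order deformation $\xi$ does not extend to second order.
\end{proof}

\section{Proof of Theorem~\ref{thm:cyclic}}

Adjoin a new unit to get $A^+\subset E^+$. Cochains of $E$ extend to normalized cochains of $E^+$, so Section~2 applies to this pair, with $\fg=\fg^\lambda_{E,A}$. We may replace the cone used there by the homotopy equivalent quotient $M=C_*(E^+)/C_*(A^+)$. This mixed complex is quasi-isomorphic to $C_*(E)/C_*(A)$, so it has the degeneration property. In the smooth $\Z$-graded case that property follows from Lemma~\ref{lem:degeneration}.

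Let $M^b\subset M$ be spanned by the chains with all entries in $E$. It is the quotient of the unnormalized Hochschild complexes of $E$ and $A$. Let $M^\lambda$ be its cyclic coinvariants. Since $A$ is its own orthogonal, the map
\[
\phi\mapsto\langle\phi(-,\dots,-),-\rangle
\]
identifies $\fg_{E,A}$ with $(M^b)^*$ and $\fg^\lambda_{E,A}$ with $(M^\lambda)^*$, up to a shift. The standard maps
\begin{equation}\label{eq:connes}
M^b\to M,\qquad M((u))/uM[[u]]\to M^\lambda
\end{equation}
are quasi-isomorphisms. The first is so because $A$ and $E$ are unital, and the second because $\K$ has characteristic zero; see~\cite[Chapter 2]{Lod}.

Let $\xi$ be a Maurer-Cartan element of $\fg$ over a test algebra $R$. The deformed structure is cyclic for the same pairing. Hence $\fg_\xi$ is a shift of the $R$-linear dual of $M^\lambda_\xi$. The second map in~\eqref{eq:connes} remains a chain map after deformation. It is then a homotopy equivalence, because its cone is a nilpotent perturbation of a contractible complex. By Lemma~\ref{lem:flat}, $\fg_\xi$ is $R$-linearly homotopy equivalent to a shift of $(H(M)[u^{-1}])^*\otimes R$ with zero differential. So $H(\fg_\xi)\to H(\fg)$ is surjective, and Lemma~\ref{lem:lifting} gives (B.).

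The map $H(\fg^\lambda_{E,A})\to H(\fg_{E,A})$ is dual to the inclusion $H(M)\subset H(M)[u^{-1}]$, so it is surjective. Choose a graded subspace $V\subset H(\fg^\lambda_{E,A})$ which maps isomorphically onto $H(\fg_{E,A})$, and give it the zero brackets. By (B.), its inclusion lifts to an $L_\infty$-morphism $V\to\fg^\lambda_{E,A}$. The composite to $\fg_{E,A}$ is a quasi-isomorphism, which proves (A.). Finally, a morphism of deformation functors is smooth if its source is smooth and it is surjective on tangent spaces. This gives (C.).\qed

\end{document}
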